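\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\W}{\mathcal W}
\newcommand{\MIS}{\mathrm{MIS}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\fun}[1]{\textsl{#1}}

\begin{document}
\sloppy

\title{Detecting the Possibility of Braess Paradox in Directed Graphs\\ in Polylogarithmic Time per Inserted Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A directed multigraph with a source and a target is \emph{vulnerable} if some latencies and some demand produce Braess paradox in it. Cenciarelli, Gorla and Salvo recognised vulnerable graphs with $n$ vertices and $m$ edges in time $O(nm^2)$. The bound was later lowered to $O(m^2)$, also when the edges arrive one at a time and an answer is due after each of them. We solve this online problem in expected total time $O(m\log^5 m)$. The algorithm never errs and, as long as the graph is not vulnerable, it maintains the set of edges that lie on simple source--target paths. The amortized cost of an insertion thus drops from linear to polylogarithmic.
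\end{abstract}

\section{Introduction}

In a \emph{traffic network}, selfish agents move from a source $s$ to a target $t$ along edges whose latency grows with the traffic on them. At a Wardrop equilibrium \cite{War52}, nobody can find a faster route. \emph{Braess paradox} \cite{Braess} is the fact that closing a road can make the equilibrium faster for everybody.

The standard example uses the Wheatstone graph $\W$, with edges $s\to u$, $s\to v$, $u\to v$, $u\to t$ and $v\to t$. Let the latency of $s\to u$ and $v\to t$ equal their flow, let that of $u\to v$ be $0$, and let the other two be $1$. One unit of traffic then takes the route $s\,u\,v\,t$, with latency $2$. Without $u\to v$, it splits evenly and has latency $3/2$.

Roughgarden \cite{Rough06} asked which graphs are \emph{vulnerable}, that is, exhibit the paradox for some latencies and demand. Cenciarelli, Gorla and Salvo \cite{CGS} proved that, among directed multigraphs, they are those in which $\W$ can be embedded between $s$ and $t$, and derived an $O(nm^2)$ test. Matsubayashi and Saito \cite{MS23} reduced the time to $O(m^2)$. Since the paradox is caused by adding roads, one would like to repeat the test whenever an edge is added. Fiorenza, Gorla and Salvo \cite{FGSinc} recently showed that $m$ insertions can be handled in total time $O(m^2)$.

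\paragraph{Contribution}
We handle $m$ insertions, with a correct answer after each of them, in expected total time $O(m\log^5 m)$ (Theorem~\ref{thm:main}). This is optimal up to the polylogarithmic factor. Until the graph becomes vulnerable, we also maintain the union of its simple $st$-paths, whose computation is NP-hard for general graphs \cite{CGS}. The same bound follows for undirected graphs.

The difficulty lies in the edges that are on no simple $st$-path. They may form an arbitrary digraph, a large part of which may be involved in one insertion after another. We need two tools to avoid scanning that part repeatedly. The first finds the new simple paths at a cost governed by the number of edges that they \emph{separate} from the bulk of the graph. The second is a data structure that keeps the bulk implicit and bounds the total amount of separation.

\paragraph{Related work}
Vulnerability was related to series-parallel graphs by Milchtaich \cite{Milch06} in the undirected case and by Chen, Diao and Hu \cite{CDH} in the directed one. The closest work to ours is \cite{FGSinc}. It classifies an insertion according to the order of the vertices that the new edge connects, and shows that a harmless insertion adds at most one parallel component to the union of the simple paths. This picture underlies Section~\ref{sec:alg}, and the term \emph{linkable} comes from there. Deletions are treated in \cite{FGSdec}, with amortized cost $O(m)$.

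We also borrow some techniques. Splitting a net in parallel and in series is the method of \cite{MS23}. Lemma~\ref{lem:find} is a variant of the local search of Chechik, Hansen, Italiano, Loitzenbauer and Parotsidis \cite{CHILP}. Running two searches in lockstep and paying for the shorter one goes back to Even and Shiloach \cite{ES81}.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} collects the facts we need on vulnerability. Sections~\ref{sec:local} and~\ref{sec:ds} develop the two tools, independently of each other. Section~\ref{sec:alg} combines them, and Section~\ref{sec:concl} states what remains open.

\section{Vulnerability and Series-Parallel Nets}
\label{sec:prelim}

A \emph{net} $(G,s,t)$ is a directed multigraph with two distinct vertices $s$ and $t$; the other vertices are \emph{internal}. Loops are ignored. Paths may repeat vertices unless they are called simple, and every vertex reaches itself. The \emph{maximal irredundant subnet} $\MIS(G)$ is the union of the simple $st$-paths. A net is \emph{two-terminal series-parallel} (TTSP) if it is built from single edges by series and parallel compositions. This can be tested, and the decomposition found, in linear time \cite{VTL82}.

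A net is \emph{vulnerable} if, for some demand and some continuous non-decreasing latency functions, a subgraph has smaller latency at Wardrop equilibrium than the whole net. Otherwise we call it \emph{safe}. An \emph{$st$-embedding} of $\W$ is a subdivision of $\W$, together with possibly trivial simple paths from $s$ to its source and from its target to $t$, that are disjoint from each other and otherwise disjoint from the subdivision. We use vulnerability only through the following result.

\begin{fact}[\cite{CGS,CDH}]\label{fact:char}
A net is safe if and only if it has no $st$-embedding of $\W$, and if and only if its MIS is empty or TTSP.
\end{fact}

So subgraphs of a safe net are safe, and a non-empty acyclic union of $st$-paths of a safe net is TTSP. Adding an edge $s\to t$ does not affect safety.

\begin{fact}\label{fact:contract}
Let $X$ be a set of internal vertices, each of which reaches $t$ within $X\cup\{t\}$. Identifying $X$ with $t$ preserves safety. The dual statement holds for $s$.
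\end{fact}
\begin{proof}
An embedding in the new net has at most two edges entering the target. Prolong them along an in-tree of $X\cup\{t\}$ rooted at $t$ to get an embedding in the old net.
\end{proof}

Let $H$ be TTSP, and write $x\preceq y$ if $x$ reaches $y$ in $H$. Then $H$ is a parallel composition of one or more parts, each a single edge or a series composition. We call the latter the \emph{top branches}. The \emph{joints} of a branch are its internal vertices that lie on all its source--target paths. They cut it into \emph{pieces}, which decompose in the same way; this defines all the \emph{branches} of $H$. We regard $s$ and $t$ as the joints of a fictitious outermost branch with the single piece $H$. Every vertex $w$ is then a joint of exactly one branch $\beta(w)$.

The \emph{word} of a branch lists its pieces and joints in order between a pair of brackets; a piece is written by concatenating the words of its top branches. We use two words for $H$. In \emph{word 1} the branches of each piece come in some order, and in \emph{word 2} they come in the reverse order. Both list the vertices in topological order, and incomparable vertices appear in opposite orders.

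\begin{definition}
A pair $x\prec y$ is \emph{linkable} if $\beta(x)=\beta(y)$, or $x$ is the source of $\beta(y)$, or $y$ is the target of $\beta(x)$.
\end{definition}

\begin{fact}\label{fact:link}
Adding to $H$ a new simple path from $x$ to $y$ gives a TTSP net if and only if $(x,y)$ is linkable.
\end{fact}
\begin{proof}
If the pair is linkable, the path is composed in parallel with a run of consecutive pieces of a branch. Conversely, replace the path by an edge. In the new net, this edge is a parallel part of a piece, from $x$ to $y$, of some branch. One of $x,y$, say $x$, is a joint of that branch. All edges leaving $x$ lie in the piece, so it has another part. Hence the branch, with its ends and its joints, survives the removal of the edge.
\end{proof}

An \emph{ear} of $H\subseteq G$ is a non-trivial path of $G$ that has its ends, but no edge and no other vertex, in $H$. An ear from $x$ to $y$ is \emph{backward} if $y\preceq x$.

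\begin{lemma}\label{lem:ears}
A TTSP subnet $(H,s,t)$ of $G$ equals $\MIS(G)$ if and only if all its ears are backward.
\end{lemma}
\begin{proof}
If an ear from $x$ to $y$ is not backward, we may take it simple. Paths $s\leadsto x$ and $y\leadsto t$ of $H$ are disjoint, so they extend it to a simple $st$-path.

Conversely, replace the ears by edges. We show by induction on $H$ that a simple $st$-path uses no backward edge. This is clear for a single edge. In a parallel composition, no edge joins internal vertices of different parts, so the path stays in one part. In a series composition at $c$, the only way from the first part to the second is through $c$. So the path stays in the first part before $c$, and in the second after $c$.
\end{proof}

\section{Computing the MIS Locally}
\label{sec:local}

In this section $(N,a,b)$ is a net with at most $m$ edges, given by doubly linked adjacency lists. We want its MIS without reading all of it.

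\subsection{Peeling Cuts}

Let $c$ be an internal vertex or the symbol $\bot$. Let $X=X(c)$ be the set of internal vertices reached from $a$ by paths that avoid $b$ and $c$. Let $X_b$ and $X_c$ be the sets of vertices of $X$ that reach $b$ and $c$, respectively, through $X$.

\begin{definition}
We call $c$ a \emph{front cut} if $c=\bot$, or if $c$ has an in-neighbour in $X\cup\{a\}$ and $X_b\cap X_c=\varnothing$. Its \emph{edges} are those with tail in $X\cup\{a\}$, and its \emph{volume} is their number. \emph{Back cuts} are the front cuts of the reversed net.
\end{definition}

To \emph{peel} a front cut $c\ne\bot$, delete its edges, identify $X_b$ with the target, and make $c$ the source. By concatenating lists, this takes time linear in the volume. Peeling $\bot$ deletes its edges and ends the process. Everything we say about front cuts holds dually for back cuts.

\begin{lemma}\label{lem:peel}
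The edges of $\bot$ include those of $\MIS(N)$. If peeling $c\neq\bot$ yields $N'$, then $\MIS(N')$ consists of the remaining edges of $\MIS(N)$, and $N'$ is safe if $N$ is.
\end{lemma}
\begin{proof}
The first claim is clear. A simple $ab$-path that avoids $c$ runs through $X_b$. One that contains $c$ consists of a simple path to $c$ through $X_c$, a simple source--target path of $N'$, and a possibly trivial simple path to $b$ through $X_b$. Conversely, any three such paths with matching ends form a simple path, because $X_b\cap X_c=\varnothing$. Safety follows from Fact~\ref{fact:contract}.
\end{proof}

\begin{lemma}\label{lem:find}
There is a procedure $\fun{findCut}(\Delta)$, for $\Delta\ge1$, that in time $O(\Delta)$ returns a front cut or fails. If some front cut $c$ has volume at most $\Delta$, it returns either $\bot$ or a cut whose edges are among those of $c$.
\end{lemma}
\begin{proof}
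Search from $a$, never expanding $b$, for at most $2\Delta+1$ edges. If the search finishes, return $\bot$. Otherwise, consider the vertices whose subtree in the search tree contains the tails of more than $\Delta$ scanned edges. They form a path $\Pi$ starting at $a$. Search again from $a$, expanding every discovered vertex except $b$ and the \emph{candidate}, which is the discovered vertex of $\Pi-a$ furthest along $\Pi$. If this search finishes within $\Delta$ edges with a candidate $c'$, it has computed $X(c')$, and we return $c'$ if it is a cut. In all other cases we fail.

Suppose that $c$ is as in the statement and that the first search does not finish, so $c\neq\bot$. More than $\Delta$ scanned edges have their tail outside $X\cup\{a\}$. These tails are in the subtree of $c$, so $c\in\Pi$. Every vertex of $\Pi$ has such a tail in its subtree, and a tree path from $X$ to it must pass through $c$. Hence no vertex after $c$ on $\Pi$ is in $X$. The second search therefore expands only vertices of $X\cup\{a\}$, and finishes with $c'$ at or before $c$ on $\Pi$. A vertex reaching both $b$ and $c'$ through $X(c')$ would be in $X_b\cap X_c$. So $c'$ is a cut.
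\end{proof}

Call an internal vertex \emph{useful} if it lies on an $ab$-path that meets $a$ and $b$ only at its ends. A \emph{component} is a weak component of the subgraph induced by the useful vertices. A \emph{bottleneck} of a component is a vertex of it that lies on all $ab$-paths through that component.

\begin{lemma}\label{lem:comp}
Every bottleneck is both a front cut and a back cut. If $N$ is safe, each component contains the internal vertices of exactly one top branch of $\MIS(N)$, and the joints of that branch are bottlenecks.
\end{lemma}
\begin{proof}
For a bottleneck $c$, a vertex of $X_b\cap X_c$ would give an $ab$-path through the component of $c$ that avoids $c$.

Let $N$ be safe and $H=\MIS(N)$. A useful vertex $w\notin H$ lies on an ear from some $q\ne b$ to some $q'\ne a$. For every such choice of $q$ and $q'$ we have $q'\preceq q$. So all these vertices are internal vertices of one top branch, which we assign to $w$. As ears are backward, every edge between useful vertices joins vertices of, or assigned to, the same top branch. The claim follows, since every $ab$-path contains a simple one.
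\end{proof}

We first use cuts to solve an instance that we can afford to read.

\begin{lemma}\label{lem:static}
In deterministic time $O(m\log m)$ one can decide whether $N$ is safe and, if so, compute its MIS.
\end{lemma}
\begin{proof}
We describe a recursion that computes the MIS or stops, and that never stops on a safe net; a final TTSP test then suffices. Discard the edges entering $a$ or leaving $b$, and set aside the edges $a\to b$, which are in the MIS. Merge parallel edges at $a$ and $b$, so that each internal vertex has at most two edges to or from them. The \emph{size} $\sigma$ is the number of internal vertices plus the number of edges between them. Use brute force if $\sigma<8$.

Call \fun{findCut} on both sides with $\Delta=1,2,4,\ldots\le\sigma/8$, peel the first cut found, and repeat, keeping $\sigma$ fixed. A cut first found at $\Delta>1$ has volume above $\Delta/2$, so all this takes time $O(\sigma)$. Each peeled cut has volume at most $\sigma/4+1$.

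If $\bot$ is never peeled, every cut of the remaining net has volume above $\sigma/16$. Compute its components and their bottlenecks in linear time, the latter by the second search of Lemma~\ref{lem:find} along any simple $ab$-path, resumed after each bottleneck. If a component has none, stop: the net is vulnerable by Lemma~\ref{lem:comp}. Otherwise, split each component in series at its bottlenecks. The part after a bottleneck consists of the vertices first reached from it before passing the next one. A simple path never returns to an earlier part, so we solve the parts recursively. Each part starts or ends at a bottleneck, which is a front or back cut whose edges have no internal vertex of the part as an end. So the part has size at most $\sigma-\sigma/32$.

Now undo the peelings in reverse order, using the description of simple paths in Lemma~\ref{lem:peel}. If $N'$ has a source--target path, solve the net from $a$ to $c$ on $X_c$. Also solve the net on $X_b$ with target $b$, whose source is joined to the vertices entered from $a$ or by edges of $\MIS(N')$. By Fact~\ref{fact:contract}, these nets are safe if $N$ is. They have size at most $\sigma/2+2$.

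All recursive calls have disjoint sets of internal vertices and size at most $31\sigma/32$. The bound follows.
\end{proof}

\subsection{Avoiding the Bulk}

Let $N$ be safe and $H=\MIS(N)$. If $H$ is empty, we give it the two vertices $a\prec b$. For a set $C$ of edges, call $q\in H$ \emph{out-cheap} if $C$ contains all edges of all paths that start at $q$ and have no inner vertex in $H$. Define \emph{in-cheap} dually.

\begin{definition}
The set $C$ \emph{covers} $N$ if, for all $q,q'\in H$ with $q'\not\preceq q$, either $q$ is out-cheap or $q'$ is in-cheap.
\end{definition}

\begin{lemma}\label{lem:cover}
If $C$ covers a safe net $N$, then some front or back cut has all its edges in $C$. Moreover, after any cut $c\neq\bot$ is peeled, the remaining edges of $C$ cover the resulting net $N'$.
\end{lemma}
\begin{proof}
Let $P$ be the set of vertices of $H-b$ that are not out-cheap, and $Q$ the set of vertices of $H-a$ that are not in-cheap. If $P$ or $Q$ is empty, take the front or the back cut $\bot$, respectively. Otherwise $q'\preceq q$ for all $q'\in Q$ and $q\in P$, so $P\cup Q$ consists of internal vertices of one top branch. Let $c$ be a joint of it. By Lemma~\ref{lem:comp}, $c$ is a cut, and the vertices of this branch in $X(c)$ precede $c$. If no vertex of $P$ strictly precedes $c$, all edges of the front cut $c$ are in $C$. Otherwise all of $Q$ precedes $c$, and the back cut $c$ works.

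For the second claim, let $c$ be a front cut and $H'=\MIS(N')$. Take $q'\not\preceq q$ in $H'$, with $q$ not out-cheap. Put $\hat q=q$ if $q\in H$. Otherwise $q=c$, the set $X_c$ misses $H$, and we put $\hat q=a$. In both cases $\hat q$ is not out-cheap in $N$.

Consider a path of $N'$ that ends at $q'$ and has no inner vertex in $H'$. If $q'$ is not the target, then by Lemma~\ref{lem:peel} the path has no inner vertex in $H$, and $q'\not\preceq\hat q$ in $H$. If $q'$ is the target, prolong the path in $N$ through $X_b$, if necessary, to a first vertex $\hat q'\in H$. Paths of $H$ starting in $X_b\cup\{b\}$ stay there, so $\hat q'\not\preceq\hat q$. Either way the path lies in $C$. Thus $q'$ is in-cheap.
\end{proof}

Suppose that $H$ has an edge, and fix two words for it. For $z\in H$, consider the vertices that, in $N-E(H)$, are reached from a vertex before $z$ in word $i$ or reach a vertex after $z$ in word $i$. Let $C_i(z)$ be the set of edges of $N$ incident with them, and let $\kappa_i=\min_z|C_i(z)|$.

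\begin{proposition}\label{prop:local}
There is a randomized procedure \fun{localMIS} that returns $\MIS(N)$ if $N$ is safe, and otherwise reports that $N$ is vulnerable. It never errs, and its expected time is $O(m\log m)$. If $N$ is safe and has an $ab$-path, its expected time is also $O((\kappa_1+\kappa_2)\log^2m)$.
\end{proposition}
\begin{proof}
In each round, choose front or back uniformly, and choose $i\in\{0,\ldots,\lceil\log_2m\rceil\}$ with probability proportional to $2^{-i}$. Call $\fun{findCut}(2^i)$ on that side and peel the cut found, if any. A round takes expected time $O(\log m)$. Once $\bot$ is peeled, the deleted edges include $\MIS(N)$ by Lemma~\ref{lem:peel}. Restore the lists and apply Lemma~\ref{lem:static} to the subnet of $N$ formed by these edges. If $m$ rounds pass first, apply it to all of $N$.

For the last claim, let $z_i$ attain $\kappa_i$. If $q'\not\preceq q$, then $q$ comes before $q'$ in some word $i$; so $q$ is before $z_i$ or $q'$ is after $z_i$. Hence $C=C_1(z_1)\cup C_2(z_2)$ covers $N$.

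Let $\Phi$ be one plus the number of remaining edges of $C$, and let $\Phi=0$ once $\bot$ is peeled. Before a round, let $y$ be the least volume of a cut whose edges are all in $C$; it exists by Lemma~\ref{lem:cover}. Put $y'=\max(y,1)$. With probability at least $1/(8y')$ we choose its side and $y'\le2^i<2y'$. Then $\Phi$ drops by at least $y'$, by Lemma~\ref{lem:find} and the minimality of $y$. So $\Phi$ drops by at least $1/8$ per round in expectation, and the expected number of rounds is $O(|C|)$. The input passed to Lemma~\ref{lem:static} is at most proportional to the time spent in the rounds, so its expected size is $O(|C|\log m)$.
\end{proof}

\section{Keeping All Paths Backward}
\label{sec:ds}

We now consider a digraph $D$ in which some vertices, the \emph{terminals}, are listed from left to right. A \emph{gap} is a place between consecutive terminals or at an end of the list. For a gap $\mu$, let $L(\mu)$ be the set of vertices reached from terminals left of $\mu$, and $R(\mu)$ the set of vertices that reach terminals right of $\mu$. We call $D$ \emph{valid} if no terminal reaches a later one, that is, if $L(\mu)\cap R(\mu)=\varnothing$ for all $\mu$. For a terminal $z$ between the consecutive gaps $\mu<\mu'$, put
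\[
\Out(z)=L(\mu)\cup R(\mu').
\]
A vertex is \emph{pinned} at $z$ if it reaches $z$ and is reached from $z$.

Starting from a single terminal, we allow the following updates, provided that they leave $D$ valid.
\begin{enumerate}
\item Insert an isolated non-terminal vertex, or an edge.
\item Delete an edge, if this changes no set $L(\mu)$ or $R(\mu)$.
\item \emph{Refine} a terminal $q$. Replace it in the list by a block that contains $q$ and consists of vertices pinned at $q$ and of new vertices. At the same time, edges among the pinned and the new vertices may be inserted and deleted. Afterwards, both ends of every deleted edge must reach the block and be reached from it.
\end{enumerate}
Gaps persist, and a refinement changes the sets of an old gap only by adding new vertices. Thus \emph{the sets $L(\mu)$ and $R(\mu)$ never lose a vertex}.

The \emph{weight} $\omega(w)$ is one plus the number of edges so far incident with $w$, deleted ones included. It does not count the \emph{auxiliary} edges of Section~\ref{sec:test}, of which at most two exist at a time. Let $M$ be a known bound on the final total weight, and let $h$ be least with $2^h>M$.

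\subsection{Description of the Structure}

We maintain a rooted tree. Each node has an \emph{interval} of terminals, delimited by gaps $\lambda\le\rho$, and a vertex set $U$. The root has all terminals and all vertices. For gaps $\mu\le\mu'$ in $[\lambda,\rho]$, a node may have children of three kinds:
\begin{center}
\begin{tabular}{lll}
& interval & set\\
left child at $\mu$ & $[\lambda,\mu]$ & $U\cap L(\mu)$\\
right child at $\mu'$ & $[\mu',\rho]$ & $U\cap R(\mu')$\\
implicit child & $[\mu,\mu']$ & $U\setminus(L(\mu)\cup R(\mu'))$
\end{tabular}
\end{center}
Only the sets of left and right children are \emph{stored}.

\begin{fact}\label{fact:convex}
Every node satisfies $R(\lambda)\cap L(\rho)\subseteq U$ and $U\cap(L(\lambda)\cup R(\rho))=\varnothing$. A path between vertices of $U$ stays in $U$. Hence $U\cap L(\mu)$ is the set reached within $U$ from the terminals between $\lambda$ and $\mu$, and dually for $R$.
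\end{fact}
\begin{proof}
The first sentence follows by induction from validity. Also, $U$ is an intersection of sets, each closed under successors or under predecessors.
\end{proof}

Some nodes are \emph{cells}. A cell has a \emph{level} and may \emph{expire}, in which case its subtree is discarded. The root is a cell of level $h$. A cell of level $0$ has no children, and expires as soon as its interval has two terminals.

The stored children of a cell of level $j\ge1$ are its \emph{wings}. The \emph{load} of a wing is the total weight of the vertices that have ever belonged to it, each weighed at the last moment it belonged. The wing \emph{overflows} when its load exceeds $2^j$. The search that fills it is then abandoned, before it scans the offending vertex.

Each wing is the root of a \emph{search tree}. List the gaps of the wing, both ends included. Give the wing a left and a right child at the median gap, and recurse in them with the gaps before and after the median. A leaf then has either no terminal and an empty set, or one terminal and the set $R(\lambda)\cap L(\rho)$. Leaves of the second kind are new cells of level $j-1$. When one of them expires, we rebuild the search tree with the current gaps. A wing has at most $2^j$ terminals, so its search tree has depth $O(j)$.

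A cell of level $j\ge1$ goes through three stages.

\begin{description}
\item[Stage 1.] It has only an implicit child, a cell of level $j-1$ with the same interval and set. When this child expires, we record the current gaps $\mu_0<\dots<\mu_k$ of the interval. If there are more than $2^j$ terminals, we stop listing them and the cell expires.
\item[Stage 2.] We run a binary search on the recorded gaps, starting from $\ell=-1$ and $r=k+1$. While $r-\ell\ge2$, the cell has a left and a right wing at $\mu_i$, where $i=\lfloor(\ell+r)/2\rfloor$. We keep them until one overflows. Then we discard both, and set $r=i$ if it was the left wing and $\ell=i$ otherwise. The left wing at $\mu_0$ and the right wing at $\mu_k$ are empty, so this stage can end only with $0\le\ell<r=\ell+1\le k$.
\item[Stage 3.] The cell has a left wing at $\mu_\ell$, a right wing at $\mu_r$, and an implicit child between them, which is a new cell of level $j-1$. If a wing overflows or this child expires, the cell expires.
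\end{description}

An \emph{event} of a cell of level $j$ is an overflow of one of its wings, or the expiry of a cell of level $j-1$ below it. The \emph{price} of the event is $2^j$.

\subsection{Complexity Analysis}

Let $U^*$ be the set of all vertices that have ever belonged to a given cell.

\begin{lemma}\label{lem:expire}
When a cell of level $j$ expires, $\omega(U^*\cap\Out(z))\ge2^j$ for every terminal $z$ of its interval. In particular, the root never expires.
\end{lemma}
\begin{proof}
We use induction on $j$. If there are more than $2^j$ terminals, those other than $z$ suffice. So let the cell be in stage 3. If $z$ is left of $\mu_\ell$, then $R(\mu_\ell)\subseteq\Out(z)$, and a right wing at $\mu_\ell$ overflowed in stage 2. The case of $z$ right of $\mu_r$ is dual.

Otherwise $\Out(z)$ contains $Z=L(\mu_\ell)\cup R(\mu_r)$, and we are done if a wing has overflowed. So suppose that the implicit child has expired. Its vertices, past and present, are outside the value $Z_0$ that $Z$ had at the end of stage 1, and they contribute weight $2^{j-1}$ by induction. At the end of stage 1, the gaps $\mu_\ell$ and $\mu_r$ enclosed a single terminal. So induction, applied to the first child, gives $\omega(U^*\cap Z_0)\ge2^{j-1}$ as well.
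\end{proof}

\begin{lemma}\label{lem:survive}
After each update, every cell of level $j$ has a terminal $z$ with $\omega(U\cap\Out(z))\le2^{j+2}$.
\end{lemma}
\begin{proof}
At level $0$ the intersection is empty. In stage 2, take $z$ next to $\mu_i$; the intersection lies in the wings. In stages 1 and 3, take the terminal given by induction for the implicit child; the wings add at most $2^{j+1}$.
\end{proof}

\begin{lemma}\label{lem:price}
The total price of all events is $O(M\log^3M)$.
\end{lemma}
\begin{proof}
Call a cell \emph{exact} if it is a leaf of a search tree, or the stage-1 child of an exact cell. An exact cell is created with a single terminal, and its set is $R(\lambda)\cap L(\rho)$.

Consider the exact cells of level $j$ that expire. For such a cell $Y$, let $P(Y)$ be the final value of $R(\lambda)\cap L(\rho)$; it contains $U^*$. Cells of the same level that coexist have disjoint intervals. So, if $Y'$ expires after $Y$, there are two possibilities. If their intervals are disjoint, then so are $P(Y)$ and $P(Y')$, by validity. Otherwise $Y'$ was created after $Y$ expired, and lies between the two gaps that then enclosed some terminal $z$ of $Y$. In this case $P(Y')\subseteq P(Y)$, and $P(Y')$ misses the set $\Out(z)$ of that moment.

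These cells therefore form a forest under nesting. By Lemma~\ref{lem:expire}, for each $Y$ with at most one child, the vertices of $P(Y)$ that are in no child's set weigh at least $2^j$. These sets of vertices are disjoint for different $Y$. Hence the forest has at most $2M/2^j$ members.

Let $n_j$ count the cells of level $j$ that are not exact. Except for the root, they are implicit children. A parent that is not exact creates at most two of them. An exact parent creates at most one, and only after its exact first child has expired. So $n_h=1$ and $n_j\le2n_{j+1}+2M/2^j$, which gives $n_j=O(hM/2^j)$.

Thus $O(hM/2^j)$ cells of level $j$ expire. A cell has $O(h)$ overflows, and none before its first child expires. So the events of each level have total price $O(h^2M)$.
\end{proof}

\begin{lemma}\label{lem:maintain}
The tree can be maintained in total time $O(M\log^4M)$, with constant-time tests of membership in the set of a node.
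\end{lemma}
\begin{proof}
The nodes containing a vertex $w$ form a path from the root, of length $O(h^2)$. Keep the root and the stored nodes of this path in an array, used as a stack. Let $Y$ be a node, and let $S$ be its nearest stored ancestor, possibly $Y$ itself, or else the root. Then $w$ is in $Y$ exactly when $S$ is in its place in the stack and the next entry, if any, is deeper than $Y$.

We process an edge insertion from the top down, visiting only the nodes that contain both its ends or have just gained vertices. By Fact~\ref{fact:convex}, a left child grows by a forward search within its parent's set. The search starts from the head of the new edge, if its tail is in the child, and from those vertices new to the parent that have an in-neighbour in the child. Right children are dual. A vertex that leaves an implicit child is popped from the stored nodes below it, which is paid for by the earlier pushes. Deletions need no work. A refinement of $q$ adds the new vertices to the nodes containing $q$. Walking down from the root and updating loads costs $O(h^2)$ per new vertex or edge; auxiliary edges are accounted for in Lemma~\ref{lem:test}.

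We charge the remaining work to events. Between two events of a cell of level $j$, the vertices that are in its wings or enter them weigh $O(2^j)$. The edges of each are scanned at $O(j)$ nodes of a search tree, and at no more than $j$ cells on the chain of implicit children below a leaf. Scans in lower wings are charged to lower cells. Listing the gaps and creating the nodes, with their chains of stage-1 children, also costs $O(j2^j)$. So each event is charged $O(h)$ times its price, and Lemma~\ref{lem:price} applies.
\end{proof}

The next lemma will pay for the calls to \fun{localMIS}. For a refinement of $q$, let $U_0$ be the set of the level-$0$ cell of $q$ just before it. The \emph{spread} of the refinement is $\min_z\omega(U_0\cap\Out(z))$, evaluated just after it, with $z$ ranging over the new block.

\begin{lemma}\label{lem:spread}
The spreads of all refinements sum to $O(M\log^3M)$.
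\end{lemma}
\begin{proof}
If the block is $q$ alone, the spread is $0$. Otherwise the level-$0$ cell disappears. The lowest cell above it that survives the update, say of level $j$, has an event during the update, and its set contains $U_0$. Lemma~\ref{lem:survive} gives a terminal $z$ with $\omega(U_0\cap\Out(z))\le2^{j+2}$. If $z$ is outside the block, replacing it by the nearer end of the block does not enlarge this intersection, by Fact~\ref{fact:convex}. So the spread is at most four times the price of that event.
\end{proof}

\subsection{Testing an Edge}
\label{sec:test}

Let $\lo(w)$ be the leftmost terminal that reaches $w$, or $+\infty$, and let $\hi(w)$ be the rightmost terminal reached from $w$, or $-\infty$. An edge $u\to v$ can be inserted unless $\lo(u)<\hi(v)$, in which case we say that it \emph{conflicts}. It remains to decide this.

The deepest node containing $w$ is either a level-$0$ cell, or a node with two stored children at one gap. Let $\pos(w)$ be the terminal of the cell in the first case, and the gap in the second. Then
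\[
\hi(w)\le\pos(w)\le\lo(w).
\]
Positions are found in constant time if the root and each stored node point to the end of their chain of implicit children. They are compared in constant time using the order-maintenance structure of \cite{DS87}.

Suppose that $u\in L(\mu)$ for some gap $\mu\le\pos(v)$. Then $\fun{push}(v)$ does the following.
\begin{enumerate}
\item If $\pos(v)$ is a gap, call it $\nu$.
\item If $\pos(v)$ is a terminal $y$, perform a \emph{probe}: within the set $U_0$ of its level-$0$ cell, search forward from $v$ and backward from $y$ in lockstep, until the searches meet or one finishes. If $v$ reaches $y$, the probe \emph{succeeds} and we return $y$, which equals $\hi(v)$. Otherwise, let $\nu$ be the gap just left of $y$.
\item Now $u\in L(\nu)$ and $v\notin L(\nu)\cup R(\nu)$. Insert an auxiliary edge to $v$ from the terminal $q$ just left of $\nu$, and delete the previous auxiliary edge of $v$, if any.
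\end{enumerate}
Since $q\ge\max(\lo(u),\hi(v))$, the graph stays valid and $\lo(u)$ and $\hi(v)$ do not change. The dual operation $\fun{push}(u)$ applies when $v\in R(\mu)$ for some gap $\mu\ge\pos(u)$. It uses an auxiliary edge from $u$, and a successful probe returns $\lo(u)$.

To \emph{test} $u\to v$, keep the leftmost gap $\mu_u$ at which $u$ has been seen in a left child during the test, and the rightmost gap $\mu_v$ at which $v$ has been seen in a right child. As long as $\mu_u\le\pos(v)$ or $\pos(u)\le\mu_v$, call $\fun{push}(v)$ or $\fun{push}(u)$, respectively. If a probe succeeds, the edge conflicts.

If instead the loop ends, then $\pos(u)\ge\pos(v)$. Indeed, if $\pos(u)<\pos(v)$, then at the deepest node containing both vertices, either $u$ is in the left child or $v$ is in the right child, at a gap lying weakly between the two positions. So there is no conflict. We insert $u\to v$ and delete the auxiliary edges. This deletion is allowed, since $v$ is now reached from $\lo(u)$ and $u$ reaches $\hi(v)$.

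\begin{lemma}\label{lem:test}
Apart from successful probes, all calls to \fun{push} take total time $O(M\log^4M)$.
\end{lemma}
\begin{proof}
Consider $\fun{push}(v)$, and let $Y$ be the deepest node containing $v$. The insertion of $q\to v$ can start at the deepest node $T$ containing both ends, as nothing changes above it. If $\nu$ is not the left gap of $Y$, then $T=Y$. Otherwise $T$ is the lowest ancestor of $Y$ with a different left gap, to which $Y$ keeps a pointer. As $v\notin R(\nu)$, this ancestor is a stage-3 cell with its left wing at $\nu$. In both cases $v$ enters a stored set or causes an overflow. So the constant overhead of the call is covered by the work counted in Lemma~\ref{lem:maintain}.

A failed probe costs $O(\min(\omega(A),\omega(B)))$, where $A$ and $B$ are the sets of vertices of $U_0$ reached from $v$ and reaching $y$. If the left wing of $T$ does not overflow, all of $A$ enters it, which pays for the probe. Otherwise $T$ expires. The lowest surviving cell above it, say of level $j$, has an event and contains $U_0$. Now $A\subseteq L(\nu)$ and $B\subseteq R(\nu)$, and every set $\Out(z)$ contains one of these. By Lemma~\ref{lem:survive}, the probe costs $O(2^j)$, which we charge to that event.
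\end{proof}

\section{Checking Vulnerability under Insertions}
\label{sec:alg}

We start from a dummy edge $s\to t$ and, while $G$ is safe, maintain $H=\MIS(G)$. By Lemma~\ref{lem:ears}, we must keep all ears of $H$ backward. We use three instances of the structure of Section~\ref{sec:ds}. In $D_0$, the graph is $G-E(H)$ and the terminals are the vertices of $H$ in a topological order. This instance finds the new edges of the MIS. It can miss an ear between incomparable vertices, and $D_1$ and $D_2$ serve to catch these.

\subsection{Dealing with Incomparable Vertices}
\label{sec:incomp}

In this subsection $H$ is any TTSP subnet of $G$, grown from $s\to t$ by adding one path at a time. Fix $i\in\{1,2\}$. Let $\op(w)$ and $\cl(w)$ be the opening and closing brackets of $\beta(w)$ in word $i$. Call $(w,w')$ \emph{$i$-separated} if $\cl(w)$ comes before $\op(w')$.

\begin{fact}\label{fact:sep}
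Every ordered pair of incomparable vertices is $i$-separated for some $i$. If $G$ is safe, no edge of $H$ and no ear of $H$ has $i$-separated ends.
\end{fact}
\begin{proof}
Incomparable vertices lie inside different top branches of one piece, and these come in opposite orders in the two words. Now let $G$ be safe, and let an edge or ear go from $w$ to $w'$. If $w'\preceq w$, the pair is not separated. Otherwise it is linkable by Fact~\ref{fact:link}, because adding a parallel edge, or a simple ear that creates no cycle, leaves $H$ TTSP. Then one of $\beta(w)$ and $\beta(w')$ contains the other, so their brackets are equal or nested.
\end{proof}

The terminals of $D_i$ are the symbols of word $i$. Those that name vertices are isolated and only mark places. Each vertex $w$ of $G$ has two non-terminal copies $w^-$ and $w^+$, and each edge $u\to v$ of $G$ gives an edge $u^+\to v^-$. There is an edge $w^-\to w^+$ if $w\notin H$, and an edge $w^+\to w^-$ if $w\in H$.

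For $w\in H$, some closing brackets are joined to $w^+$, the leftmost being $\cl(w)$. Likewise, $w^-$ is joined to some opening brackets, the rightmost being $\op(w)$. Here ``joined'' means by an edge, or through one of the trees introduced below. It follows that \emph{$D_i$ is valid if and only if no edge or ear of $H$ has $i$-separated ends}.

Procedure $\fun{addPath}$ adds to $H$ a simple ear $x\,p_1\cdots p_k\,y$, where $(x,y)$ is linkable. Let $B$ be the branch that witnesses linkability, and let $O$ be the part of its word strictly between $x$ and $y$. Here the source and the target of $B$ are represented by its brackets. We update $D_i$ in two steps, testing each edge that is not part of a refinement.
\begin{enumerate}
\item Skip this step if $k=0$. By refining a neighbour, insert a new closing bracket $\gamma$, just before $O$ if $i=1$ and just after $O$ if $i=2$. Insert $\gamma\to p_1^-$ and $p_k^+\to\gamma$, so that all $p_j^\pm$ become pinned at $\gamma$. Refine $\gamma$ into the word $\gamma'p_1\cdots p_k\gamma$, where $\gamma'$ is an opening bracket. In this refinement, delete the two edges just inserted, reverse each $p_j^-\to p_j^+$, and add all edges $\gamma\to p_j^+$ and $p_j^-\to\gamma'$. The result is valid, because only the last terminal of the block has outgoing edges. Finally, on new vertices, build a balanced binary out-tree with leaves $p_1^+,\ldots,p_k^+$ and a balanced binary in-tree with leaves $p_1^-,\ldots,p_k^-$.
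\item If $O$ contains joints of $B$, it becomes a branch, and we enclose it in new brackets. By induction, all joints of $B$ are inner vertices of one path added earlier. The vertices of that path from the first to the last joint in $O$ all lie in $O$. In each of the two trees of the path, they are the leaves of $O(\log m)$ subtrees. Insert edges from the new closing bracket to the roots of these subtrees in the out-tree, and from their roots in the in-tree to the new opening bracket.
\end{enumerate}

\begin{lemma}\label{lem:addpath}
If no conflict occurs, \fun{addPath} produces a valid graph $D_i$ for the enlarged $H$. If $G$ is safe, no conflict occurs.
\end{lemma}
\begin{proof}
The two steps produce the two words of the enlarged net. They join every vertex to its own brackets, and only to brackets that enclose it. This proves the first claim.

Let $G$ be safe. If $\gamma\to p_1^-$ conflicts, then $p_1^-$ reaches an opening bracket right of $\gamma$, through some $w^-$ with $w\in H$. The part of this path after its last $p_j^+$ is an edge or ear of the enlarged net with $i$-separated ends, contrary to Fact~\ref{fact:sep}. The edge $p_k^+\to\gamma$ is dual. Every later insertion gives a subgraph of the final $D_i$, which is valid by the same fact.
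\end{proof}

We keep the joints of each branch in a balanced search tree with split and join. Testing linkability and locating $O$ then take time $O(\log m)$.

\subsection{Algorithm Description}

A vulnerable net stays vulnerable, so we stop working at the first such answer. When an edge $e=u\to v$ arrives, we proceed as follows.

\begin{enumerate}
\item Test and insert $u^+\to v^-$ in $D_1$ and $D_2$. If it conflicts, answer \emph{vulnerable}.
\item Test $e$ in $D_0$. If it does not conflict, insert it and answer \emph{safe}.
\item Otherwise a probe has succeeded. Say that it returned $y=\hi(v)$; the other case is dual. Let $N_y$ be the net from $v$ to $y$ induced by the set $U_0$ of the probe, without auxiliary edges, and compute $K_y=\MIS(N_y)$ by \fun{localMIS}. If $N_y$ is vulnerable, answer \emph{vulnerable}. Otherwise, replace the auxiliary edge of $v$ by $y\to v$. This changes no set of the tree and pins $K_y$ at $y$. Choose one of the two words of $K_y$ uniformly at random. Refine $y$ into the vertices of $K_y$, in the order of that word, deleting the edges of $K_y$. (If $v=y$, then $K_y$ is that vertex and there is nothing to do.)
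\item Call $\fun{push}(u)$ until a probe returns $x=\lo(u)$. Treat the net $N_x$ from $x$ to $u$ dually, obtaining $K_x$. Delete the auxiliary edges, which now go backward between terminals.
\item Let $K$ be the series composition of $K_x$, $e$ and $K_y$. Add $K$ to $H$ one ear at a time: leave the current $H$ by an unused edge of $K$, follow $K$ until it meets $H$ again, and call \fun{addPath}. If the ends of an ear are not linkable or a conflict occurs, answer \emph{vulnerable}. Otherwise answer \emph{safe}.
\end{enumerate}

In $D_0$, we start \fun{localMIS} together with each probe, on a second copy of the adjacency lists, and alternate their steps. An edge with only one end in $U_0$ is treated as a pendant edge. If \fun{localMIS} finishes first, it decides the probe. If the probe fails first, we abandon \fun{localMIS} and undo its changes. So the cost of a failed probe grows only by a constant factor, and that of a successful one is proportional to the time of \fun{localMIS}.

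\begin{lemma}\label{lem:correct}
The answers are correct. After each answer \emph{safe}, $H$ is the MIS of the current net.
\end{lemma}
\begin{proof}
We first check that the refinement of $y$ leaves $D_0$ valid. A path between vertices of the block stays in $U_0$ by Fact~\ref{fact:convex}. It consists of ears of $K_y$ in $N_y$, which are backward by Lemma~\ref{lem:ears}, and possibly of the auxiliary edge. The same holds at $x$. In step 4, $\fun{push}(u)$ is applicable because $\pos(u)\le\lo(u)<\hi(v)$.

If $e$ conflicts in $D_0$, some gap $\mu$ lies between $x$ and $y$. Before the refinements, the paths $x\leadsto u$ of $D_0$ lie in $L(\mu)$ and the paths $v\leadsto y$ lie in $R(\mu)$, so they are disjoint. By validity and the choice of $x$ and $y$, they meet $H$ only in $x$ and $y$. Moreover $y\not\preceq x$, so paths $s\leadsto x$ and $y\leadsto t$ of $H$ are disjoint. Hence an embedding of $\W$ in $N_x$ or $N_y$ extends to one in $G+e$. Also, $H\cup K$ is acyclic, and the new list of terminals is a topological order of it.

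Suppose that $G+e$ is safe. Then $N_x$ and $N_y$ are safe, and every intermediate net in step 5 is TTSP. By Facts~\ref{fact:link} and~\ref{fact:sep} and Lemma~\ref{lem:addpath}, the answer is \emph{safe}.

Conversely, suppose that the answer is \emph{safe}. The final $H$ is a TTSP subnet of $G+e$, and $D_0$, $D_1$, $D_2$ are valid. Validity of $D_0$ excludes ears from $w$ to $w'\succ w$. Validity of $D_1$ and $D_2$ excludes ears between incomparable vertices, by Fact~\ref{fact:sep}. By Lemma~\ref{lem:ears}, $H=\MIS(G+e)$, and $G+e$ is safe.
\end{proof}

\subsection{Complexity Analysis}

\begin{theorem}\label{thm:main}
There is a randomized algorithm that receives the edges of a net one at a time, and after each of them correctly reports whether the net is vulnerable. As long as it is not, the algorithm maintains its MIS explicitly. The expected total time for $m$ edges is $O(m\log^5m)$, even if each edge is chosen after seeing the previous outputs.
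\end{theorem}
\begin{proof}
Correctness is Lemma~\ref{lem:correct}. We may assume that $m$ is known within a factor $2$, by restarting whenever the number of edges doubles. Vertices are created when they first appear.

The total weight of $D_0$ is $O(m)$. That of $D_1$ and $D_2$ is $O(m\log m)$: there are at most $m$ calls to \fun{addPath}, and a path with $k$ inner vertices adds weight $O(k+\log m)$. Starting a test takes time $O(\log^2m)$. By Lemmas~\ref{lem:maintain} and~\ref{lem:test}, everything except the successful probes and their calls to \fun{localMIS} takes time $O(m\log^5m)$.

A successful probe in $D_1$ or $D_2$ costs $O(m\log m)$ and ends the computation. So does, in expectation, a call to \fun{localMIS} on a vulnerable net.

Every other non-trivial successful probe is followed by a refinement in $D_0$. Condition on the history before the probe. By Proposition~\ref{prop:local}, its expected cost is $O((\kappa_1+\kappa_2)\log^2m)$. If word $i$ is chosen, then after the refinement every edge of $C_i(z)$ is incident with $U_0\cap\Out(z)$, for each $z$ in the block. So the spread is at least $\kappa_i$, and the expected spread is at least $(\kappa_1+\kappa_2)/2$. By Lemma~\ref{lem:spread}, the spreads in $D_0$ sum to $O(m\log^3m)$ in every run. Hence these probes take expected total time $O(m\log^5m)$.
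\end{proof}

\begin{corollary}
Vulnerability of an undirected net can be maintained under $m$ insertions in expected total time $O(m\log^5m)$.
\end{corollary}
\begin{proof}
An undirected net is vulnerable if and only if it has an undirected $st$-embedding of $\W$ \cite{Milch06}. Such an embedding exists exactly when the net obtained by replacing each edge with two opposite ones has a directed embedding.
\end{proof}

\section{Conclusions}
\label{sec:concl}

Vulnerability can be decided for all $m$ stages of a growing net in nearly the time needed to read the net once. The algorithm of \cite{CGS} takes time $O(nm^2)$ for the last stage alone, and that of \cite{FGSinc} takes time $O(m^2)$ for all stages.

We have not reached linear time, even for a single net, and we have not tried to optimise the exponent $5$. Randomness is used only in the rounds of Proposition~\ref{prop:local} and in the choice between two words; we do not know how to remove it from the former. Deletions are not covered, since Section~\ref{sec:ds} relies on the sets $L(\mu)$ and $R(\mu)$ never shrinking.

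\begin{thebibliography}{99}

\bibitem{Braess}
D.~Braess. \"Uber ein Paradoxon aus der Verkehrsplanung. \emph{Unternehmensforschung}, 12:258--268, 1968.

\bibitem{CGS}
P.~Cenciarelli, D.~Gorla, and I.~Salvo. A polynomial-time algorithm for detecting the possibility of Braess paradox in directed graphs. arXiv:1610.09320, 2016.

\bibitem{CHILP}
S.~Chechik, T.~D. Hansen, G.~F. Italiano, V.~Loitzenbauer, and N.~Parotsidis. Faster algorithms for computing maximal 2-connected subgraphs in sparse directed graphs. In \emph{Proc. SODA}, 2017. arXiv:1705.10709.

\bibitem{CDH}
X.~Chen, Z.~Diao, and X.~Hu. Network characterizations for excluding Braess's paradox. \emph{Theory Comput. Syst.}, 59:747--780, 2016.

\bibitem{DS87}
P.~F. Dietz and D.~D. Sleator. Two algorithms for maintaining order in a list. In \emph{Proc. STOC}, pages 365--372, 1987.

\bibitem{ES81}
S.~Even and Y.~Shiloach. An on-line edge-deletion problem. \emph{J. ACM}, 28(1):1--4, 1981.

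\bibitem{FGSinc}
D.~Fiorenza, D.~Gorla, and I.~Salvo. An incremental algorithm for checking the possibility of Braess paradox in dynamic nets. arXiv:2609.24719, 2026.

\bibitem{FGSdec}
D.~Fiorenza, D.~Gorla, and I.~Salvo. A decremental algorithm for checking the possibility of Braess paradox in dynamic nets. arXiv:2610.06373, 2026.

\bibitem{MS23}
A.~Matsubayashi and Y.~Saito. A faster algorithm for recognizing directed graphs invulnerable to Braess's paradox. In \emph{Proc. ATMOS}, OASIcs 115, pages 12:1--12:19, 2023.

\bibitem{Milch06}
I.~Milchtaich. Network topology and the efficiency of equilibrium. \emph{Games Econom. Behav.}, 57(2):321--346, 2006.

\bibitem{Rough06}
T.~Roughgarden. On the severity of Braess's paradox: designing networks for selfish users is hard. \emph{J. Comput. Syst. Sci.}, 72(5):922--953, 2006.

\bibitem{VTL82}
J.~Valdes, R.~E. Tarjan, and E.~L. Lawler. The recognition of series parallel digraphs. \emph{SIAM J. Comput.}, 11(2):298--313, 1982.

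\bibitem{War52}
J.~G. Wardrop. Some theoretical aspects of road traffic research. \emph{Proc. Inst. Civil Engineers, Part II}, 1:325--378, 1952.

\end{thebibliography}

\end{document}
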